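\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{The convergence of correlation kinetic equations and the accuracy of the generalized equivalent circuit for hopping transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation kinetic equations of Shumilin and Beltukov describe hopping transport beyond the Miller-Abrahams approximation. They become solvable only after the high-order and the distant correlations are dropped. We prove that the error of this step is small uniformly in the sample size. On a $d$-dimensional lattice with arbitrary bounded energy and position disorder, the correlations of order up to $K$ at distances up to $R$ give the linear-response conductance with a relative error of at most $C[R^{-\gamma}+\exp(-cK^{\beta})]$. Here $\gamma>0$, $\beta=1-1/d$ for $d\ge3$ and $\beta=1/3$ for $d=2$. In one dimension the second term is $K^{-\gamma}$. The power law in $R$ is unavoidable: in some samples the error exceeds $c(R\ln R)^{-d}$ whatever the order. For networks of arbitrary geometry we give an explicit error bound for the cutoff in order.
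\end{abstract}

\maketitle

\section{Introduction}

Most calculations of hopping conductivity start from the Miller-Abrahams (MA) resistor network \cite{MA,SE}. The network treats the filling numbers of different sites as independent. This is true in equilibrium when the intersite Coulomb interaction is absent. However, a current that flows between sites of different energies makes the filling numbers correlated, because a site cannot hold two electrons.

Richards \cite{Richards} found that these correlations change the conductivity of a chain with two kinds of sites. Chase and Thouless \cite{CT} included all of them in a network of many-electron configurations, which has $2^N$ nodes for $N$ sites. Their role in strongly disordered systems was examined by Levin, Nguen and Shklovskii \cite{LNS} and by Agam and Aleiner \cite{AA}, with different conclusions.

Shumilin and Beltukov \cite{SB} arranged the exact problem as a system of correlation kinetic equations (CKE). In linear response it is an electric circuit with one level for each order of correlations. The circuit is cut at a maximal order $K$ and a maximal distance $R$, and each cutoff was shown to give an upper bound for the current. The size of the overestimate was studied only numerically. It was left open whether fixed $K$ and $R$ can give a prescribed accuracy in an arbitrarily large sample.

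The same model is known in probability theory as the exclusion process with site disorder. Faggionato and Martinelli \cite{FM} and Quastel \cite{Q} derived its hydrodynamic limit and a variational formula for the conductivity, without a rate for the convergence of trial functions. More is known for lattice gases with a uniform equilibrium density. There one has systematic upper bounds \cite{AKM} and a variational principle for lower bounds \cite{Shapira}. Funaki, Gu and Wang \cite{FGW}, following Ref.~\cite{GGM}, proved that general trial functions of range $R$ converge as a power of $R$, also with random bonds. That result does not cover unequal site energies, which are the source of the correlations in hopping transport. It also places no limit on the order, so that a trial function has $\exp(CR^d)$ coefficients.

The goal of the present study is to bound the error of both cutoffs. Let $F$ be the exact Joule heat at given electrode potentials, and let $F_{K,R}$ be its value in the cut system. For two electrodes these quantities are proportional to the conductances. For the lattices defined in Sec.~\ref{s-lat} and all $K,R\ge2$ we prove
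\begin{equation}\label{main}
0\le \frac{F_{K,R}-F}{F}\le C\left[R^{-\gamma}+\Phi_d(K)\right],
\end{equation}
where $\gamma>0$ and
\begin{equation}
\Phi_d(K)=
\begin{cases}
\exp(-cK^{1-1/d}), & d\ge3,\\
\exp(-cK^{1/3}), & d=2,\\
K^{-\gamma}, & d=1.
\end{cases}
\end{equation}
The constants do not depend on the size of the sample or on the realization of disorder. The disorder must be bounded, but it need not be weak or random. We also show that Eq.~(\ref{main}) is false for any $\gamma>d$.

The paper has the following structure. Sec.~\ref{s-cke} gives the variational form of the CKE and the basic inequality. Sec.~\ref{s-order} treats the cutoff in order, for arbitrary networks in Sec.~\ref{s-net} and for lattices in Sec.~\ref{s-lat}. Sec.~\ref{s-range} treats the cutoff in distance, and Sec.~\ref{s-low} describes samples in which it converges slowly. The consequences and the limits of the results are discussed in Sec.~\ref{s-dis}.

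\section{Correlation kinetic equations}
\label{s-cke}

We consider a sample of $N$ sites connected by bonds to each other and to electrode sites. Every site of the sample is linked to an electrode by a chain of bonds. The filling number $\eta_x$ equals $0$ or $1$. In equilibrium the filling numbers are independent, with means $n_x=[1+\exp(\varepsilon_x/T)]^{-1}$ and variances $\chi_x=n_x(1-n_x)$. Each electrode site is held in this state by a reservoir. All the energies, counted from the Fermi level, obey
\begin{equation}
|\varepsilon_x|\le\Delta .
\end{equation}
A bond $b=(i,k)$ has the MA conductance $\Gamma_b=W_{ik}(1-n_i)n_k$, where $W_{ik}$ is the rate of hopping from $k$ to $i$. By detailed balance $\Gamma_b$ is symmetric in $i$ and $k$.

\subsection{Variational form}

We write $\langle h\rangle$ for the equilibrium average and $\|h\|^2=\langle h^2\rangle$. Any function of the filling numbers is a sum over sets $I$ of sites,
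\begin{equation}
h=\sum_I h[I]\prod_{x\in I}(\eta_x-n_x),\quad \|h\|^2=\sum_I\chi_I h[I]^2,
\end{equation}
where $\chi_I=\prod_{x\in I}\chi_x$. The number of sites $|I|$ is the order of a term. We call $h$ admissible if $\langle h\rangle=0$ and $h$ depends only on the sites of the sample. We abbreviate $I\cup\{x\}$ as $Ix$.

Let $\partial_xh$ be the value of $h$ at $\eta_x=1$ minus its value at $\eta_x=0$. Let $D_{ik}h$ be the value at $(\eta_i,\eta_k)=(0,1)$ minus the value at $(1,0)$. It does not depend on $\eta_i$ and $\eta_k$, and for $i,k\notin I$
\begin{equation}\label{D}
(D_{ik}h)[I]=h[Ik]-h[Ii]+(n_k-n_i)h[Iik].
\end{equation}
For two families of functions indexed by bonds we put $(\Theta,\Theta')=\sum_b\Gamma_b\langle\Theta_b\Theta'_b\rangle$ and $\|\Theta\|_\Gamma^2=(\Theta,\Theta)$. We also put $\cE(h)=\|Dh\|_\Gamma^2$.

Apply small potentials $\varphi_x$, measured in units of $T/e$, and let $s_b=\varphi_k-\varphi_i$. The steady distribution is the equilibrium one multiplied by $1+f$, with admissible $f$. The coefficients $f[I]$ are the correlation potentials of Ref.~\cite{SB}. To first order, the net flow through the bond $b$ at given filling numbers of the other sites is $\Gamma_b(s_b+D_bf)$. The steady-state condition is therefore $(s+Df,Dh)=0$ for all admissible $h$. Equivalently, $f$ minimizes
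\begin{equation}\label{F}
\mathcal F(h)=\|s+Dh\|_\Gamma^2 .
\end{equation}
Up to a factor $2$, this is the functional of Ref.~\cite{SB}. Its minimum $F$ is the Joule heat in units of $T$.

Let $U_{K,R}$ be the space of admissible functions with $h[I]=0$ whenever $|I|>K$ or $\diam I>R$. The cut system of CKE gives the minimum $F_{K,R}$ of $\mathcal F$ on this space. The case $K=1$ is the MA network, with the minimum $F_\MA$. If $f_U$ is the minimizer on a space $U$, then for all $h\in U$
\begin{equation}\label{orth}
(s+Df_U,Dh)=0,\quad \mathcal F(h)-\mathcal F(f_U)=\cE(h-f_U).
\end{equation}
In particular, the errors $\delta J_b$ of the mean currents obey $\sum_b\delta J_b^2/\Gamma_b\le F_{K,R}-F$. Our bounds thus apply to the distribution of currents as well.

\subsection{Transfer of a particle along a path}

For any sequence $x_0,\dots,x_l$ of distinct sites and any function $h$,
\begin{equation}\label{move}
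\|D_{x_0x_l}h\|\le C_0\sum_{t=1}^l\|D_{x_{t-1}x_t}h\|,\quad C_0=4e^{2\Delta/T}.
\end{equation}
This is the moving particle lemma. The lemma and the idea of its proof are due to Quastel and Yau (see Sec.~5 of Ref.~\cite{Q}). We give the proof because we need this particular form.

Suppose first that all the $n_{x_t}$ are equal. An exchange of two of these filling numbers preserves the equilibrium distribution and changes $h$ by a function of norm $\sqrt{2\chi}\,\|D_{xy}h\|$. The exchange of $x_0$ and $x_l$ is a product of exchanges of consecutive sites, each used at most twice. The triangle inequality gives Eq.~(\ref{move}) with the constant $2$.

Next let every $n_{x_t}$ take one of the two extreme values $n_-$ and $n_+$, whose ratio is $\lambda=e^{\Delta/T}$. Switching the values at two sites $x,y$ changes any norm by at most a factor $\lambda$, and leaves $\|D_{xy}h\|$ unchanged. Give both ends the value $n_-$, and apply the uniform result to the subsequence of sites with this value. For each pair of consecutive sites of the subsequence, switch both to $n_+$, apply the uniform result to the stretch that joins them, and switch back. After the ends are restored, the constant is $4\lambda^2=C_0$.

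For the extreme values and any weights $c_t>0$ it follows that
\[
\|D_{x_0x_l}h\|^2\le C_0^2\Big(\sum_t c_t^{-1}\Big)\sum_tc_t\|D_{x_{t-1}x_t}h\|^2 .
\]
Both sides are linear in each $n_{x_t}$, so this holds for all intermediate values. Minimization over the weights gives Eq.~(\ref{move}).

If $y$ is an electrode site and $h$ is admissible, then $D_{xy}h=-\partial_xh$. Hence Eq.~(\ref{move}) shows that $\cE(h)>0$ for admissible $h\ne0$. It also gives, for every network,
\begin{equation}\label{MAbound}
F\le F_\MA\le C_0^2F .
\end{equation}
Indeed, the MA currents $J_b$ contain no closed loops. They can be decomposed into currents along paths between electrode sites \cite{LP}, and $F_\MA$ is the sum over the paths of the current times the potential drop. Apply Eq.~(\ref{move}) to $f+\sum_x\varphi_x\eta_x$. It bounds the drop along a path by $C_0\sum_b\|s_b+D_bf\|$. Thus $F_\MA\le C_0\sum_b|J_b|\,\|s_b+D_bf\|\le C_0\sqrt{F_\MA F}$.

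\section{Significance of the high-order correlations}
\label{s-order}

In this section we relate the error of the cutoff in order to the strength of the coupling between the levels of the circuit, and then estimate this strength. Bounds on the coupling between different orders are a known tool for gases of uniform density \cite{SVY,Bernardin}. The use of Chebyshev polynomials follows Ref.~\cite{DMS}.

\subsection{Coupling between the levels}

We split Eq.~(\ref{D}) as $D=D^0+B$, where
\begin{equation}
B_bh=(n_k-n_i)\,\partial_i\partial_kh .
\end{equation}
The operator $D^0$ lowers the order by one, and $B$ lowers it by two. Let $\kappa=\kappa(M,R)$ be the smallest number such that
\begin{equation}\label{kappa}
\|Bh\|_\Gamma\le\kappa\|Dh\|_\Gamma\quad\text{for all }h\in U_{M,R}.
\end{equation}

Let $h_m$ be the part of $h$ of order $m$. The form
\[
\cE_0(h)=\sum_m\cE(h_m)=\|D^0h\|_\Gamma^2+\|Bh\|_\Gamma^2
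\]
describes disconnected levels. On $U_{M,R}$ we have $\cE\le2\cE_0$ and $\cE_0\le2(1+\kappa)^2\cE$. Define an operator $\mathcal A$ on this space by $\cE_0(\mathcal Ah,h')=\cE(h,h')$, where the same letters denote the bilinear forms. It is symmetric for both forms. Its spectrum lies between $\frac12(1+\kappa)^{-2}$ and $2$, and it changes the order by at most one.

Let $f_U$ be the minimizer on $U_{M,R}$, let $f_\MA$ be the MA solution, and put $u=f_U-f_\MA$. By Eq.~(\ref{orth}), $\cE(u,h)=-(s+Df_\MA,Dh)$. This vanishes if $h$ contains only orders higher than two, so $\mathcal Au$ has order at most two. Therefore $f_U-q(\mathcal A)u$ belongs to $U_{K,R}$ for every polynomial $q$ of degree $K-1$ with $q(0)=1$. The rescaled Chebyshev polynomial obeys $|q|\le2\exp[-(K-1)/(1+\kappa)]$ on the spectrum. Since $\cE(u)\le F_\MA-F$, we obtain for $K\le M$
\begin{equation}\label{cheb}
F_{K,R}-F_{M,R}\le4(F_\MA-F)\,e^{-2(K-1)/(1+\kappa)} .
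\end{equation}

Suppose now that $1+\kappa(2K,R)\le aK^{1-\beta}$ for all $K$, with some $\beta\ge1/2$. Then
\begin{equation}\label{order}
F_{K,R}-F_{\infty,R}\le8(F_\MA-F)\exp(-K^\beta/a).
\end{equation}
If $t=K^\beta/a<2$, this is trivial because $8e^{-2}>1$. Otherwise $K\ge2$, and we add the inequalities (\ref{cheb}) for the pairs of orders $(K,2K)$, $(2K,4K)$, and so on. The result follows from $\sum_{j\ge0}\exp(-2^{j/2}t)\le2e^{-t}$ for $t\ge2$.

\subsection{Networks of arbitrary geometry}
\label{s-net}

To estimate $\kappa$, take $h\in U_{M,R}$ and put $\omega_b=D_bh$. Consider a bond $(i,k)$ inside the sample. Draw a self-avoiding path from $i$ to a site $y$ that belongs to an electrode or is farther than $R$ from both $i$ and $k$. Neither $\partial_ih$ nor $\partial_kh$ depends on $\eta_y$.

If the path avoids $k$, we apply Eq.~(\ref{move}) to $\partial_kh$ and use $D_{iy}\partial_kh=-\partial_i\partial_kh$. If it passes through $k$, we apply Eq.~(\ref{move}) to $\partial_ih$ on the part of the path from $k$ to $y$. Now let the path be random, and let $\theta_b$ be the probability that it contains the bond $b$. Averaging gives
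\begin{equation}\label{contact}
\|\partial_i\partial_kh\|\le C_0\sum_b\theta_b\big(\|\partial_i\omega_b\|+\|\partial_k\omega_b\|\big).
\end{equation}
The order enters only through the inequality
\begin{equation}\label{number}
\sum_x\chi_x\|\partial_x\omega_b\|^2=\sum_I|I|\chi_I\,\omega_b[I]^2\le M\|\omega_b\|^2 .
\end{equation}

Let $\mathcal R_x$ be the resistance of the MA network between the site $x$ and the grounded electrodes. Choose the path according to the unit current from $i$ to the electrodes, so that $\sum_b\theta_b^2/\Gamma_b=\mathcal R_i$. The roles of $i$ and $k$ can be exchanged, and the Cauchy inequality gives
\[
\|\partial_i\partial_kh\|^2\le2C_0^2\big(\mathcal R_i\|\partial_i\omega\|_\Gamma^2+\mathcal R_k\|\partial_k\omega\|_\Gamma^2\big).
\]
We multiply by $\Gamma_{ik}(n_k-n_i)^2$, sum over the bonds and use Eq.~(\ref{number}). The result is $\kappa^2\le2C_0^2wM$, where
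\begin{equation}
w=\max_x\frac{\mathcal R_x}{\chi_x}\sum_k\Gamma_{xk}(n_k-n_x)^2
\end{equation}
and $x,k$ run over the sample. By Eq.~(\ref{order}), every network obeys
\begin{equation}\label{network}
F_{K,\infty}-F\le8(F_\MA-F)\exp\Big(-\frac{\sqrt K}{1+2C_0\sqrt w}\Big).
\end{equation}
The parameter $w$ is computed from the MA network alone.

\subsection{Lattices}
\label{s-lat}

From here on the sample is a finite subset of $\mathbb Z^d$, and all the other sites are electrode sites with arbitrary potentials. The bulk conductivity corresponds to a cube with $\varphi_x$ linear in $x$. Distances are measured in the maximum norm.

Bonds join sites at distance one, and $\Gamma_b\le\Gamma_+$. All the bonds along the axes that touch the sample are present and have $\Gamma_b\ge\Gamma_->0$. Diagonal bonds are optional, so the triangular lattice is included. We require the electrodes to be thick: in any cube centered at an electrode site, such sites make up at least a fraction $\vartheta>0$. A rectangular sample has $\vartheta=1/2$.

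We set $\Gamma_-=1$. The letters $C$, $c$ and $\gamma$ denote positive constants that depend only on $d$, $\Delta/T$, $\Gamma_+/\Gamma_-$ and $\vartheta$.

In Eq.~(\ref{contact}) we now use a path along the axes that stays within a bounded distance of a ray from $i$ with a uniformly random direction. The path stops at the first electrode site or at the distance $R+2$. Then $\theta_b\le C(1+|b-i|)^{1-d}$.

For $d\ge3$ we split the sum at $|b-i|=r$. In the near part we use $\|\partial_x\omega_b\|\le C\|\omega_b\|$ and $\sum\theta_b\le Cr$. By Young's inequality for convolutions, this part contributes at most $Cr^2\cE(h)$ to $\|Bh\|_\Gamma^2$. In the far part $\sum\theta_b^2\le Cr^{2-d}$. By the Cauchy inequality and Eq.~(\ref{number}), it contributes at most $CMr^{2-d}\cE(h)$. The choice $r=M^{1/d}$ gives $\kappa\le CM^{1/d}$.

For $d=2$ we treat the whole sum as the far part. Since $\sum\theta_b^2\le C\ln R$, we get $\kappa^2\le CM\ln R$. Thus Eq.~(\ref{order}) yields
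\begin{equation}\label{lattice}
\frac{F_{K,R}-F_{\infty,R}}{F_\MA}\le
\begin{cases}
8\exp(-cK^{1-1/d}), & d\ge3,\\
8\exp(-c\sqrt{K/\ln R}), & d=2.
\end{cases}
\end{equation}

\section{Significance of the distant correlations}
\label{s-range}

In this section we prove that in every dimension
\begin{equation}\label{range}
F_{\infty,R}-F\le CR^{-\gamma}F_\MA ,
\end{equation}
and that the decay cannot be faster than a power. We show that any admissible function can be made short-ranged at a bounded cost in $\cE$, with little change in its coupling to short-range currents.

The obstacle is the set of transformations of the potentials that leave all currents unchanged, which was noticed in Ref.~\cite{SB}. We need the first three of them. For $m=1,2,3$ and $I\ne\emptyset$, let $Z_m[I]$ be the coefficient of $t^m$ in $\prod_{x\in I}t/(1+n_xt)$. It equals $1$ for $|I|=m$ and vanishes for $|I|>m$. Eq.~(\ref{D}) gives $D_{xy}Z_m=0$ for all $x,y$. The $Z_m$ are formal sums over the whole lattice, but only finitely many of their coefficients will be used.

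\subsection{Local form of the potentials}

Let $E_A$ be the average over all the filling numbers outside the set $A$. It keeps the coefficients with $I\subset A$. Fix an integer $r\ge1$, and for $z\in r\mathbb Z^d$ let $\Omega_z$ be the cube of radius $5r$ centered at $z$. We claim that for every admissible $h$ there are combinations $Q_z=\sum_{m=1}^3c_{z,m}Z_m$ such that
\begin{equation}\label{poincare}
\begin{gathered}
\sum_z\epsilon_z\le Cr^2\cE(h),\\
\epsilon_z=\sum_{x\in\Omega_z}\|\partial_xE_{\Omega_z}(h-Q_z)\|^2 .
\end{gathered}
\end{equation}

The proof uses three facts. Write $\partial_{\mathbf x}$ for the product of the derivatives over a tuple $\mathbf x$ of distinct sites. First, for any function $G$,
\begin{equation}\label{fa}
\sum_{\mathbf x}\|E_A\partial_{\mathbf x}G\|^2\le C\|G\|^2 ,
\end{equation}
where the sum runs over tuples of at most three sites outside $A$. Indeed, tuples with different sets of sites involve different coefficients of $G$. Moving derivatives out of the conditioning set to exploit this orthogonality is a device from Varadhan's treatment of non-gradient systems \cite{KL}.

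Second, the identity $\partial_y-\partial_x=D_{xy}+(\eta_x-\eta_y)\partial_x\partial_y$ and the bound $\|\partial_xG\|\le C\|G\|$ give
\begin{equation}\label{fb}
\|E_A\partial_xG\|\le\|E_AD_{xy}G\|+C\|E_{Ax}\partial_yG\| .
\end{equation}

Third, for a cube $\Omega$ of radius $\rho$,
\begin{equation}\label{fc}
\av_{x,y\in\Omega}\|D_{xy}h\|^2\le C\rho^{2-d}\cE_\Omega(h).
\end{equation}
Here $\av$ is the arithmetic mean, and $\cE_\Omega$ is the part of $\cE$ due to the bonds in $\Omega$. To see this, apply Eq.~(\ref{move}) to the path that adjusts the coordinates one after another. Its length is at most $C\rho$, and each bond is used by at most $C\rho^{d+1}$ pairs.

We begin with the fourth derivatives, which do not feel $Q_z$. Fix $z$ and an integer $\ell\ge2$. Let $\Omega^j$ be the cube of radius $r_j=5r\ell^j$ centered at $z$, and let $A^j=\Omega^{j+1}\setminus\Omega^j$. Define
\[
Y^j=\av_{\mathbf x}\|E_{\Omega^j}\partial_{\mathbf x}h\|^2,
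\]
where $\mathbf x$ runs over the quadruples of distinct sites of $A^j$.

Use Eq.~(\ref{fb}) four times to replace $x_1,\dots,x_4$ by distinct sites $y_1,\dots,y_4$ of $A^{j+1}$. Each step adds one site of $A^j$ to the conditioning set, so the set stays inside $\Omega^{j+1}$. Each step also produces a term with $D_{x_ty_t}h$ and three derivatives outside the conditioning set. We average its square over these three sites by Eq.~(\ref{fa}), and then over $x_t,y_t$ by Eq.~(\ref{fc}). This gives
\[
Y^j\le C_1Y^{j+1}+C_\ell\,r_j^{2-4d}\,\cE_{\Omega^{j+2}}(h),
\]
where $C_1$ does not depend on $\ell$.

For large $j$ the shell $A^j$ lies in the electrodes and $Y^j=0$. A bond belongs to $\Omega^{j+2}$ for at most $C_\ell\ell^{jd}$ centers $z$. Iterating and summing over $z$, we meet the series $\sum_j(C_1\ell^{2-3d})^j$. It converges for all $d\ge1$ if we fix $\ell\ge2C_1$. Hence
\begin{equation}\label{hardy}
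\sum_zY^0\le Cr^{2-4d}\cE(h).
\end{equation}

We now descend to the first derivative. Put $\Omega=\Omega^0=\Omega_z$ and $H=h-E_{\Omega^1}Q_z$, so that $D_{xy}H=D_{xy}h$ for $x,y\in\Omega^1$. Choose $c_{z,3}$, $c_{z,2}$, $c_{z,1}$ in turn so that, for $m=3,2,1$, the mean of $H[\mathbf x]$ over the $m$-tuples in $A^0$ is zero. For $1\le m\le4$ define
\[
Y_m=\av\|E_\Omega\partial_{\mathbf x}H\|^2,\quad X_m=\av\|E_\Omega\partial_x\partial_{\mathbf x'}H\|^2 .
\]
Here $\mathbf x$ is an $m$-tuple in $A^0$, $\mathbf x'$ is an $(m-1)$-tuple in $A^0$, and $x\in\Omega$. Note that $Y_4=Y^0$. Let $\sigma_z=r^2\cE_{\Omega^1}(h)$. Moving $x$ into $A^0$ by Eq.~(\ref{fb}) and using Eqs.~(\ref{fa}) and (\ref{fc}), we get
\begin{equation}\label{d1}
X_m\le CY_m+Cr^{-md}\sigma_z .
\end{equation}
For $m\le3$, the inequality $\|E_\Omega G\|^2\le\langle G\rangle^2+\sum_{x\in\Omega}\|E_\Omega\partial_xG\|^2$ gives
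\begin{equation}\label{d2}
Y_m\le\av H[\mathbf x]^2+Cr^dX_{m+1}.
\end{equation}

Since $H[\mathbf x]$ has zero mean, its mean square is half the mean square difference between two independent tuples. Compare both with a random third tuple disjoint from them, and replace one site at a time. This bounds $\av H[\mathbf x]^2$ by $C\av(H[Sy]-H[Sx])^2$, where $S$ has $m-1$ sites and all sites are distinct. By Eq.~(\ref{D}),
\[
H[Sy]-H[Sx]=\langle\partial_SD_{xy}h\rangle-(n_y-n_x)H[Sxy].
\]
Eq.~(\ref{fa}) with $A=\emptyset$ and Eq.~(\ref{fc}) now give
\begin{equation}\label{d3}
\av H[\mathbf x]^2\le Cr^{-md}\sigma_z+CY_{m+1}.
\end{equation}
Together, Eqs.~(\ref{d1})--(\ref{d3}) yield $r^{md}Y_m\le C\sigma_z+Cr^{(m+1)d}Y_{m+1}$. Therefore $\epsilon_z\le Cr^dX_1\le C\sigma_z+Cr^{4d}Y^0$. Summation over $z$ with Eq.~(\ref{hardy}) proves Eq.~(\ref{poincare}).

We need two more properties of the $Q_z$. Let $Q=\sum_mc_mZ_m$, and let $x$ lie in a cube $A$ of radius between $r$ and $5r$. The coefficients of $\partial_xE_AQ$ of orders $2$, $1$ and $0$ are $c_3$, $c_2-(n_x+n_y)c_3$ and $c_1-n_xc_2+n_x^2c_3$. Consequently
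\begin{equation}\label{equiv}
\|\partial_xE_AQ\|^2\asymp\sum_mr^{(m-1)d}c_m^2,
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between $c$ and $C$.

Suppose that an electrode site lies within the distance $4r$ from $z$. Then $\Omega_z$ contains at least $cr^d$ electrode sites, and $\partial_xh=0$ at each of them. Eq.~(\ref{equiv}) gives $\sum_mr^{md}c_{z,m}^2\le C\epsilon_z$. We can thus set $Q_z=0$ for all such $z$, which changes only the constant in Eq.~(\ref{poincare}).

Finally, if $|z-z'|\le3r$, the cube of radius $2r$ around $z$ lies in both $\Omega_z$ and $\Omega_{z'}$. Applying Eq.~(\ref{equiv}) there to $Q_z-Q_{z'}$, we get
\begin{equation}\label{osc}
r^{md}(c_{z,m}-c_{z',m})^2\le C(\epsilon_z+\epsilon_{z'}).
\end{equation}

\subsection{Convergence with the distance}

Let $x_\alpha(I)$ be the smallest value of the coordinate $\alpha$ in the set $I$. Let $\psi$ equal $1$ on $[0,1]$, vanish beyond $2$ and be linear in between. We define the weights
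\[
\zeta_z(I)=\psi\Big(\frac{\diam I}{r}\Big)\prod_{\alpha=1}^d\max\Big(0,1-\frac{|x_\alpha(I)-z_\alpha|}{r}\Big),
\]
whose sum over $z$ is $\psi(\diam I/r)$, and the function
\begin{equation}
\tilde h[I]=\sum_z\zeta_z(I)\big(h[I]-Q_z[I]\big).
\end{equation}
A nonzero weight requires $I$ to lie within the distance $3r$ from $z$. Since $Q_z=0$ near the electrodes, $\tilde h$ is admissible. It belongs to $U_{\infty,2r}$.

If the coefficients of a function $G$ are multiplied by any weight $\zeta(I)$, Eq.~(\ref{D}) gives
\begin{multline}\label{leibniz}
(D_b\,\zeta G)[I]=\zeta(Iik)(D_bG)[I]\\
+\{\zeta(Ik)-\zeta(Iik)\}G[Ik]\\
-\{\zeta(Ii)-\zeta(Iik)\}G[Ii].
\end{multline}
For $\zeta=\zeta_z$ the differences in braces are at most $C/r$, and they vanish unless $Iik\subset\Omega_z$. Each bond lies in a bounded number of the cubes. Taking $G=h-Q_z$ and using Eq.~(\ref{poincare}), we find
\begin{equation}\label{cost}
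\cE(\tilde h)\le C\cE(h)+Cr^{-2}\sum_z\epsilon_z\le C\cE(h).
\end{equation}

On the sets with $\diam I\le r$, the difference $h-\tilde h$ coincides with $v_1+v_2+v_3$, where
\[
v_m[I]=Z_m[I]\sum_z\zeta_z(I)c_{z,m}.
\]
Here $v_1$ is an admissible function of order one.

We say that a family $\Theta_b$ has range $\rho$ if $\Theta_b[I]=0$ for $\diam(Iik)>\rho+1$. Let $1\le\rho\le r-1$ and $m=2,3$. On the sets where $\Theta_b[I]$ can be nonzero, the weights sum to one. Eqs.~(\ref{leibniz}) and (\ref{osc}) and the relation $D_bZ_m=0$ then give
\[
(D_bv_m)[I]^2\le Cr^{-2-md}\sum_{z:\,b\subset\Omega_z}\epsilon_z .
\]
The left side vanishes for $|I|\ge m$, so at most $C\rho^{(m-1)d}$ sets contribute for each bond. By the Cauchy inequality and Eq.~(\ref{poincare}),
\begin{equation}\label{mismatch}
|(\Theta,Dv_m)|\le C\Big(\frac\rho r\Big)^{(m-1)d/2}\|\Theta\|_\Gamma\sqrt{\cE(h)} .
\end{equation}

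It remains to compare successive cutoffs, in the manner of the hole-filling argument for elliptic equations \cite{Widman}. Take $R_j=\Lambda^j$ with an even integer $\Lambda\ge4$. Let $f_j$ be the minimizer on $U_{\infty,R_j}$, and put $\Theta^j=s+Df_j$ and $e_j^2=F_{\infty,R_j}-F$. We also put $e_{-1}^2=F_\MA$.

Apply the construction to $h=f_j-f$ with $r=R_{j+1}/2$. By Eq.~(\ref{orth}), $\cE(h)=e_j^2$ and $(\Theta^j,Dv_1)=0$. Therefore
\[
e_j^2=(\Theta^j,Dh)=(\Theta^j,D\tilde h)+(\Theta^j,Dv_2+Dv_3).
\]
Since $\tilde h\in U_{\infty,R_{j+1}}$, the first term equals $(Df_j-Df_{j+1},D\tilde h)$. By Eq.~(\ref{cost}) it is at most $Ce_j(e_j^2-e_{j+1}^2)^{1/2}$.

In the second term we write $\Theta^j=\Theta^0+\sum_{i=1}^jD(f_i-f_{i-1})$. The piece with index $i$ has range $R_i$ and norm at most $e_{i-1}$. Eq.~(\ref{mismatch}) gives
\begin{equation}\label{rec}
e_j\le C_2\sqrt{e_j^2-e_{j+1}^2}+C_2\sum_{i=0}^j\Lambda^{-(j+1-i)/2}e_{i-1},
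\end{equation}
where $C_2\ge1$ does not depend on $\Lambda$.

Put $\tau^2=1-1/(4C_2^2)$, so that $\tau>1/2$. Fix $\Lambda$ so large that $C_2\sum_{k\ge1}(2/\sqrt\Lambda)^k\le1/4$. We show by induction that $e_j\le\tau^je_{-1}$. This holds for $j=-1$ and $j=0$. If it holds up to $j$, the last term of Eq.~(\ref{rec}) is at most $\tau^je_{-1}/4$. There are two cases. If $e_j\le\tau^je_{-1}/2$, then $e_{j+1}\le e_j\le\tau^{j+1}e_{-1}$. Otherwise the last term is at most $e_j/2$, and Eq.~(\ref{rec}) gives $e_{j+1}\le\tau e_j$. This proves Eq.~(\ref{range}) with $\gamma=2\ln(1/\tau)/\ln\Lambda$.

We can now prove Eq.~(\ref{main}), using Eq.~(\ref{MAbound}) to replace $F_\MA$ by $F$. For $d\ge3$ we add Eqs.~(\ref{lattice}) and (\ref{range}). For $d=2$ we do the same with the distance $R'=\min(R,\lceil\exp K^{1/3}\rceil)$, and note that $F_{K,R}\le F_{K,R'}$. For $d=1$ a set of diameter $K-1$ has at most $K$ sites, so Eq.~(\ref{range}) with $R'=\min(R,K-1)$ is enough.

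\subsection{Samples with long-range correlations}
\label{s-low}

Driven diffusive systems are known to develop long-range correlations \cite{Spohn}. We show that they limit the accuracy already in linear response. For any $\Delta>0$, $d\ge1$ and $R\ge2$ there is a sample in which, for all $K$,
\begin{equation}\label{lower}
F_{K,R}-F\ge c\,(R\ln R)^{-d}F .
\end{equation}

Take the sample $L<|x|<10L$, with $\Gamma_b=1$ on the bonds along the axes and no other bonds. The inner electrode has the potential $1$ and the outer one has the potential $0$. Let $n_x=n_+$ for $|x|\le5L$ and $n_x=n_-$ elsewhere. The electrodes are thick uniformly in $L$, and $F\asymp F_\MA\asymp L^{d-2}$ by Eq.~(\ref{MAbound}). It suffices to consider $K=\infty$. Let $u$ be the minimizer on $U_{\infty,R}$, and let $\Theta=s+Du$.

Let $S$ be the union of the shells $2L\le|x|\le3L$ and $7L\le|x|\le8L$. We first show that the pair correlations of $u$ are small in $S$. Let $\alpha_t$ be the sum of $\chi_y\Theta_b[y]^2$ over all $y$ and all the bonds within the distance $t$ from $S$. Suppose that $t+12R\le L$. The bonds that enter $\alpha_{t+10R}$ then join sites of equal energy, so that $\Theta_b[y]=u[ky]-u[iy]$.

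Multiply each pair coefficient $u[I]$ by a weight that depends on the distance from $I$ to $S$. The weight is $0$ up to the distance $t+4R$, is $1$ beyond $t+5R$, and is linear in between. In $\mathcal F(u)$ this changes only the terms of $\alpha_{t+10R}$, and it removes those of $\alpha_t$. Since $u$ is a minimizer,
\[
\alpha_{t+10R}\le2(\alpha_{t+10R}-\alpha_t)+CR^{-2}\sum u[I]^2 ,
\]
where the sum runs over the pairs at distances from $t+4R-1$ to $t+5R+1$.

In such a pair, move the site with the larger first coordinate (either one if they are equal) by $R+1$ steps along the first axis. The coefficient of the final pair is zero. The Cauchy inequality thus gives $\sum u[I]^2\le CR^2(\alpha_{t+10R}-\alpha_t)$. Hence $\alpha_t\le(1-c)\alpha_{t+10R}$, and by iteration
\begin{equation}\label{alpha}
\alpha_0\le CL^{d-2}e^{-cL/R}.
\end{equation}

Now let $\xi_x$ equal $1$ for $3L\le|x|\le7L$, vanish for $|x|\le2L$ and $|x|\ge8L$, and be linear in $|x|$ in between. Put $X=\sum_x\xi_x(\eta_x-n_x)$ and $h=X^2-\langle X^2\rangle$. Then $D_bh$ vanishes outside $S$, and inside $S$
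\[
D_bh=(1-2n_i)(\xi_k^2-\xi_i^2)+2(\xi_k-\xi_i)X',
\]
where $X'$ is $X$ without the terms $i$ and $k$. It follows that $\cE(h)\le CL^{2d-2}$.

The mean currents $\langle\Theta_b\rangle$ obey the Kirchhoff law, and the total current is $F_{\infty,R}$. The function $\xi^2$ rises by $1$ across the inner shell and falls by $1$ across the outer one. So the first term of $D_bh$ contributes $2(n_+-n_-)F_{\infty,R}$ to $(\Theta,Dh)$.

The second term involves only the coefficients $\Theta_b[y]$, and at most $CR^d$ of them are nonzero for each bond. By Eq.~(\ref{alpha}) it contributes at most
\[
CL^{-1}(L^dR^d\alpha_0)^{1/2}\le CL^{d-2}R^{d/2}e^{-cL/R}.
\]
For $L=\lceil C_3R\ln R\rceil$ with a large constant $C_3$, this is less than half of the first contribution. Since $(\Theta,Dh)=(Du-Df,Dh)$, we get
\[
F_{\infty,R}-F=\cE(u-f)\ge\frac{(\Theta,Dh)^2}{\cE(h)}\ge cL^{-2}\ge cL^{-d}F .
\]
This proves Eq.~(\ref{lower}).

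\section{Discussion}
\label{s-dis}

The two cutoffs of the CKE have different effects. For $d\ge2$ the error due to the order falls faster than any power of $K$. The worst-case error due to the distance lies between two powers of $R$. In Ref.~\cite{SB} the correlations on a $10\times10$ lattice were compared with an exponential decay in distance. Eq.~(\ref{lower}) shows that an exponential law for the error cannot hold uniformly in large samples.

The bounds also limit the size of the problem. The cut system has at most $N(2R+1)^{d(K-1)}$ unknowns. For a relative accuracy $\delta$ it is enough to take $R$ of the order of $\delta^{-1/\gamma}$, with $K$ of the order of $\ln^{3/2}(1/\delta)$ for $d=3$ and $\ln^3(1/\delta)$ for $d=2$. The number of unknowns is then at most
\begin{equation}
N\exp\big[C\ln^{p}(1/\delta)\big]
\end{equation}
for small $\delta$, where $p=5/2$ for $d=3$ and $p=4$ for $d=2$. The exact network \cite{CT} has $2^N$ nodes. A bound on the distance alone would lead to $N\exp(C\delta^{-d/\gamma})$ unknowns.

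Eq.~(\ref{network}) contains no unspecified constants, and it turns a solution of the CKE into a two-sided estimate. If the factor that multiplies $F_\MA-F$ there equals $\delta<1$, then
\begin{equation}
\frac{F_{K,\infty}-\delta F_\MA}{1-\delta}\le F\le F_{K,\infty}.
\end{equation}
This applies to any geometry, including random positions of sites, long hops and insulating walls. Its quality depends on the geometry only through $w$.

Several questions remain open. We have not found the best exponent $\gamma$, only that it is positive and at most $d$. We do not know whether the convergence in $K$ is exponential, and the rates for $d\le2$ are probably not optimal. Our constants grow rapidly with $\Delta/T$, so the bounds say nothing about the low-temperature limit studied in Refs.~\cite{LNS,AA}. The proofs rely on the variational principle and do not extend to strong electric fields.

In conclusion, we proved that the cut system of correlation kinetic equations converges to the exact linear response on lattices with arbitrary bounded disorder, at a rate that does not depend on the sample size. In two and more dimensions the required order grows only as a power of the logarithm of the inverse error. The required distance grows, in the worst case, as a power of the inverse error.

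\end{document}
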